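\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\hol}{\mathcal{O}}
\newtheorem{teo}{Theorem}[section]
\newtheorem{lem}[teo]{Lemma}
\newtheorem{cor}[teo]{Corollary}
\newtheorem{prop}[teo]{Proposition}

\title[Curves of genus 3 with a torsion point]{The birational type of the moduli spaces of curves of genus $3$ with a torsion point}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section*{Introduction}

This paper studies how the birational type of $\RR_{3,\ell}$ depends on $\ell$. Here $\RR_{3,\ell}$ is the moduli space of pairs $(C,\eta)$, where $C$ is a smooth complex curve of genus $3$ and $\eta\in Pic^0(C)$ has order exactly $\ell$. We write $\RR_{3,\langle\ell\rangle}$ for the moduli space of the pairs $(C,\langle\eta\rangle)$. Both spaces are irreducible of dimension $6$.

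Bauer and Catanese \cite{BC} proved that $\RR_{3,3}$ and $\RR_{3,\langle3\rangle}$ are rational, using a model of $C$ in $\PP^1\times\PP^1$ with six fixed nodes. The rationality of $\RR_{3,2}$ is due to Katsylo \cite{Ka}, and order $3$ in genus $4$ is treated in \cite{BV}. We know of no earlier determination of the birational type of $\RR_{3,\ell}$ for $\ell\geq4$.

Our first result continues the list of rational cases.

\begin{teo}\label{A}
1) The moduli space $\RR_{3,\ell}$ is rational for $\ell=4,5,6,7,8$.

2) The moduli space $\RR_{3,\langle\ell\rangle}$ is rational for $\ell=4,6$.
\end{teo}

The second one shows where the list must stop.

\begin{teo}\label{B}
1) If $\ell$ has a prime factor $\geq11$, then $\RR_{3,\ell}$ is of general type.

2) If $\ell=11$ or $\ell\geq13$, then $\RR_{3,\ell}$ has non negative Kodaira dimension. In particular it is not uniruled.
\end{teo}

Together with \cite{BC} and \cite{Ka}, this settles all prime orders, and the rationality question for all orders but three.

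\begin{cor}
For $\ell$ prime, $\RR_{3,\ell}$ is rational if $\ell\leq7$, and of general type otherwise. For $\ell\geq 2$, $\ell\neq9,10,12$, the space $\RR_{3,\ell}$ is rational if and only if the modular curve $X_1(\ell)$ is rational.
\end{cor}

We have not been able to decide the cases $\ell=9,10,12$. For $\ell=5,7,8$ we obtain only the unirationality of $\RR_{3,\langle\ell\rangle}$. Unlike \cite{BC}, we work over $\CC$ throughout.

The first section gives a normal form for a plane quartic with a line bundle of degree $0$, which plays the role of Tate's normal form for elliptic curves. As in \cite{BC}, it comes from the pencils $|K_C+n\eta|$. In the second section we solve the equation $\ell\eta\equiv0$ in this normal form. For $\ell=5,6$ the construction was suggested by the K3 surfaces of level $\ell$ of Garbagnati and Verra \cite{GV}.

The third section constructs pluricanonical forms from determinants of theta functions. The estimates by ages go back to Tai \cite{Ta} and Harris and Mumford \cite{HM}; see \cite{dP} for pointed curves of genus $3$. The use of a cusp form of low weight follows Gritsenko and Sankaran \cite{GS}. Level curves of high genus are studied in \cite{CEFS,CF}. The extension theorem of \cite{CF} does not cover our cases, so we check the regularity of our forms directly.

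\section{A normal form for pairs $(C,\eta)$}

Let $a=(a_0,a_1,a_2)$, $b=(b_0,b_1,b_2)$ be coordinates on $\PP^5$. Put $a^-=(a_0,a_1)$, $a^+=(a_1,a_2)$, likewise for $b$, and $x\wedge y=x_0y_1-x_1y_0$. Consider the six quadrics
\begin{gather*}
J_0=a^-\wedge b^-,\quad J_2=a^+\wedge b^+,\quad n_1=a^-\wedge b^+,\quad n_2=a^+\wedge b^-,\\
\Delta_a=a^-\wedge a^+,\quad \Delta_b=b^-\wedge b^+ .
\end{gather*}
For $\alpha,\beta\in\CC$ set
$$s=\alpha+\beta+1,\quad d=\alpha-\beta,\quad\kappa=\alpha(\alpha+1),\quad\kappa'=\beta(\beta+1).$$
\emph{We always assume $d\kappa\kappa'\neq0$.} Define
$$\mu=-\alpha n_1-\beta n_2,\qquad\nu=(\alpha+1)n_1+(\beta+1)n_2,\qquad
M=\begin{pmatrix}J_0&\mu\\ \nu&J_2\end{pmatrix}.$$
The quartic $X=\{\det M=0\}$ is integral. The matrix $M$ vanishes exactly on the union $\Sigma$ of the planes $\{a=0\}$, $\{b=0\}$ and of the scroll where $a,b$ are multiples of one vector $(x^2,xy,y^2)$.

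On $X\setminus\Sigma$ we can write $M=(p_im_j)$. Here $p=(p_0,p_1)$ and $m=(m_0,m_1)$ generate line bundles $\hol(1)\otimes\eta$ and $\hol(1)\otimes\eta^{-1}$, and this defines $\eta$. Put $L_n=\hol(1)\otimes\eta^n$ and
$$\delta=p\wedge m=\mu-\nu,\quad U=(\alpha+1)\mu+\beta\nu,\quad V=(\beta+1)\mu+\alpha\nu .$$

We have $a_0J_2-a_1(\mu+\nu)+a_2J_0=0$, and the same for $b$. Hence the equations
\begin{equation}\label{defA}
\begin{aligned}
Ap&=m_1a^--m_0a^+,& A'm&=p_0a^+-p_1a^-,\\
Bp&=m_1b^--m_0b^+,& B'm&=p_0b^+-p_1b^-
\end{aligned}
\end{equation}
define sections $A,B$ of $L_{-2}$ and $A',B'$ of $L_2$. Write $p^{(i)}=p_0^{2-i}p_1^i$. Direct substitution gives
\begin{gather}
\delta a_i=Ap^{(i)}+A'm^{(i)},\qquad \delta b_i=Bp^{(i)}+B'm^{(i)},\label{ab}\\
a_iB'-b_iA'=p^{(i)},\qquad b_iA-a_iB=m^{(i)},\notag\\
M':=\begin{pmatrix}AA'&AB'\\BA'&BB'\end{pmatrix}=\begin{pmatrix}\Delta_a&\mu-n_2\\n_1-\mu&\Delta_b\end{pmatrix},\qquad\det M'=\det M,\notag\\
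dAB'=-V,\qquad dA'B=-U,\notag\\
\beta AB'-\alpha A'B=s\mu,\qquad(\beta+1)A'B-(\alpha+1)AB'=s\nu.\label{smu}
\end{gather}
In particular $A,B$ generate $L_{-2}$ and $A',B'$ generate $L_2$.

The substitution $j:(\alpha,\beta)\mapsto(-1-\alpha,-1-\beta)$ transposes $M$. It exchanges $p$ with $m$, $(A,B)$ with $-(A',B')$, and $\eta$ with $\eta^{-1}$.

Define $r'=(r_0',r_1')$ by $\delta r'=dAB\,p-sm_0m_1\,m$. Then
\begin{equation}\label{r}
A'r'=-(\alpha+1)m_1a^--\beta m_0a^+,\qquad B'r'=-(\beta+1)m_1b^--\alpha m_0b^+,
\end{equation}
so the $r'_i$ are regular sections of $L_{-3}$. If $s\neq0$ they generate it. Indeed $p\wedge r'=-sm_0m_1$, so at a common zero $m_0m_1=0$. By \eqref{r} we then have $a^-=b^-=0$ or $a^+=b^+=0$, which is a point of $\Sigma$. Applying $j$, we get generators $r_0,r_1$ of $L_3$.

Call a plane $\Pi\subset\PP^5$ \emph{admissible} if it is disjoint from $\Sigma$. Put $C=X\cap\Pi$ and $V_n=H^0(C,L_n)$.

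\begin{lem}\label{basic}
Let $\Pi$ be admissible. Then $C$ is a plane quartic, possibly singular or non reduced, and the following hold.

1) The spaces $V_1,V_{-1},V_2,V_{-2}$ have bases $p$, $m$, $(A',B')$, $(A,B)$. Moreover $H^0(\eta)=0$, and multiplication is injective on $V_0\otimes V_{-1}$ and on $V_1\otimes V_2$.

2) The six quadrics above are linearly independent on $\Pi$.

3) If $s=0$, then $\eta$ has order $4$. If $s\neq0$, then $\eta^k$ is non trivial for $1\leq k\leq4$.

4) Let $s\neq0$, let $x_0,x_1$ generate $L_k$, and let $y_0,y_1\in V_i$ be not both zero, with $x_0y_0+x_1y_1=0$. Then $\eta^{i-k}$ is trivial on $C$. The sections $y_0,y_1$ generate $L_i$, and are unique up to a common scalar.
\end{lem}

\begin{proof}
We have $\Pi\not\subset X$, since otherwise $p$ or $m$ would give a non constant morphism $\PP^2\to\PP^1$. The matrices $M,M'$ and their transposes give resolutions
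$$0\to\hol_\Pi(-2)^2\to\hol_\Pi^2\to L_n\to0,\qquad n=\pm1,\pm2 .$$
These show that $\deg\eta=0$ and give 1); the kernel on $V_1\otimes V_2$ is $H^0(\eta)$, by the base point free pencil trick.

The six quadrics are the maximal minors of a $2\times4$ matrix of linear forms which has rank $2$ everywhere on $\Pi$. Its Eagon--Northcott complex is a minimal resolution, whence 2).

By 2), the entries of $M$ are independent, so $L_1\not\cong L_{-1}$. The entries of $M$ and $M'$ span different spaces, so $L_1\not\cong L_{-2}$. If $s\neq0$ the entries of $M'$ are independent, so $L_2\not\cong L_{-2}$. If $s=0$, then \eqref{smu} gives $L_2\cong L_{-2}$. This proves 3).

For 4), recall that $L_3$ and $L_{-3}$ are globally generated. Hence $\eta$ has degree $0$ on every line and every conic in $C$, and so on every component. Now $(y_0,y_1)=u(x_1,-x_0)$ with $0\neq u\in H^0(\eta^{i-k})$. The nilradical of $\hol_C$ is filtered by line bundles of negative degree on components of $C$, so $u$ is non zero on $C_{red}$. Since $C$ is connected, $u$ vanishes nowhere.
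\end{proof}

Let $\mathcal P$ be the variety of triples $(\alpha,\beta,\Pi)$ with $\Pi$ admissible. The following operations do not change $(C,\eta)$:
\begin{itemize}
\item the \emph{scalings} $b\mapsto\lambda b$ and the \emph{rotations} $(a_i,b_i)\mapsto t^i(a_i,b_i)$, which form a torus $T$;
\item the \emph{swap} $a\leftrightarrow b$, $\alpha\leftrightarrow\beta$, which sends $(s,d)$ to $(s,-d)$;
\item the \emph{reversal} $(a_i,b_i)\mapsto(a_{2-i},b_{2-i})$, $(\alpha,\beta)\mapsto(-1-\beta,-1-\alpha)$, which sends $(s,d)$ to $(-s,d)$.
\end{itemize}
They generate a group $G$ with $G/T\cong(\ZZ/2)^2$.

If $s=0$, then $\mu-\nu=-d(n_1-n_2)$ is the bilinear invariant of the binary quadrics $a,b$, while the symmetric part of $M$ is their Jacobian covariant. In this case we enlarge $G$ by the whole of $PGL_2$.

\begin{prop}\label{unique}
Given two points of $\mathcal P$, every linear isomorphism $\Pi\to\tilde\Pi$ carrying $(C,\eta)$ to $(\tilde C,\tilde\eta)$ is induced by an element of $G$ which takes the first point to the second.
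\end{prop}

\begin{proof}
By lemma \ref{basic}, $s=0$ if and only if $\tilde s=0$. The preimage of $V_1V_{-1}$ in $V_{-2}\otimes V_2$ is spanned by $A\otimes B'$ and $B\otimes A'$. So $(C,\eta)$ determines $A,B$ up to order and scalars. If $s\neq0$, the preimage of $V_2V_{-2}$ in $V_1\otimes V_{-1}$ is spanned by $p_0\otimes m_1$ and $p_1\otimes m_0$, and the same holds for $p_0,p_1$. In both cases we can use $G$ to arrange that $\tilde p=p$, and that $\tilde A,\tilde B$ are multiples of $A,B$.

Let $H(a)$ be the symmetric matrix with columns $a^-,a^+$. By \eqref{defA} and the injectivity on $V_0\otimes V_{-1}$, the matrix $H(\tilde a)$ is a multiple of $H(a)\gamma$, where $\gamma\in GL_2$ expresses the change of basis in $V_{-1}$. Since $a_0,a_1,a_2$ are independent on $\Pi$, the product $H(a)\gamma$ is symmetric only if $\gamma$ is scalar. Thus $\tilde m,\tilde a,\tilde b$ are multiples of $m,a,b$.

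After a scaling, $\tilde\Pi=\Pi$ and the isomorphism is the identity. Then $\tilde M$ is a multiple of $M$ with the same diagonal. Hence $\tilde\mu=\mu$, and $(\tilde\alpha,\tilde\beta)=(\alpha,\beta)$.
\end{proof}

\begin{cor}\label{crit}
Let $4\leq\ell\leq8$. Let $Z\subset\mathcal P$ be a $G$-stable constructible set such that $Z/G$ is irreducible of dimension $6$. Assume that $\eta^\ell$ is trivial on the curves of $Z$, and that $s\neq0$ on $Z$ if $\ell>4$. Then $Z/G$ is birational to $\RR_{3,\ell}$.
\end{cor}

\begin{proof}
Pairs consisting of a point of $Z$ and an isomorphism $\PP^2\to\Pi$ form, modulo $G$, a family of dimension $14$. It maps to the space $\PP^{14}$ of quartics. The fibres are finite, by proposition \ref{unique} and because a projective curve carries finitely many line bundles of $\ell$-torsion. So the general $C$ is smooth. By lemma \ref{basic}, $\eta$ has order exactly $\ell$. The map $Z/G\dashrightarrow\RR_{3,\ell}$ is therefore defined and generically injective, hence birational.
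\end{proof}

We also need sections of $L_{\pm4}$. An admissible plane misses the lines $\{a^-=b^-=0\}$ and $\{a^+=b^+=0\}$. So it lies in a unique $3$-space $\Lambda$ with equations
$$\mathcal E:=e(a^-)+f(b^-)=0,\qquad\bar{\mathcal E}:=\bar e(a^+)+\bar f(b^+)=0 ,$$
where $e,f,\bar e,\bar f$ are linear forms on $\CC^2$. Put
$$g=e(a^+)+f(b^+),\qquad\bar g=\bar e(a^-)+\bar f(b^-).$$
On $\Lambda\cap X\setminus\Sigma$, the equations \eqref{defA} give
\begin{align*}
Ae(p)+Bf(p)&=-m_0g,&A'e(m)+B'f(m)&=p_0g,\\
A\bar e(p)+B\bar f(p)&=m_1\bar g,&A'\bar e(m)+B'\bar f(m)&=-p_1\bar g .
\end{align*}
Define $\sigma,\bar\sigma,\sigma',\bar\sigma'$ by
\begin{equation}\label{sigma}
\begin{aligned}
m_0\sigma&=(\beta+1)e(p)A'+(\alpha+1)f(p)B',\\
m_1\bar\sigma&=\alpha\bar e(p)A'+\beta\bar f(p)B',\\
p_0\sigma'&=\beta e(m)A+\alpha f(m)B,\\
p_1\bar\sigma'&=(\alpha+1)\bar e(m)A+(\beta+1)\bar f(m)B .
\end{aligned}
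\end{equation}
Here we let $e,f,\bar e,\bar f$ vary. The total space is then a vector bundle over $X\setminus\Sigma$, hence integral, and we may divide by $m_i$ and $p_i$. By \eqref{smu},
\begin{align*}
A\sigma&=-(\beta+1)gA'-sp_1f(p),&A\bar\sigma&=\alpha\bar gA'+sp_0\bar f(p),\\
B\sigma&=-(\alpha+1)gB'+sp_1e(p),&B\bar\sigma&=\beta\bar gB'-sp_0\bar e(p).
\end{align*}
So $\sigma,\bar\sigma$ are regular sections of $L_4$. Applying $j$, we see that $\sigma',\bar\sigma'$ are regular sections of $L_{-4}$. By lemma \ref{basic}, 1), we have $\sigma\neq0$ on $C$.

\section{The rational cases}

We now prove theorem \ref{A}. We use the \emph{no-name lemma}: if a finite group $H$ acts faithfully on a field $K$ and linearly on variables $x_i$, then $K(x_1,\dots,x_n)^H$ is purely transcendental over $K^H$. We also use Castelnuovo's theorem that unirational surfaces are rational.

\subsection{$\ell=4$}
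Take $Z=\{s=0\}$. It has dimension $10$, and here $\dim G=4$. An admissible plane is a graph $b=Ya$, and the swap sends $(d,Y)$ to $(-d,Y^{-1})$. Since $PGL_2\subset PGL_3$ is the stabilizer of a smooth conic, $Z/G$ is birational to the space of triples
$$(d,Y,q)\in\mathbb A^1\times PGL_3\times|\hol_{\PP^2}(2)|$$
modulo $PGL_3\times\ZZ/2$.

Diagonalize $Y$. The invariants of the conic $q=(q_{ik})$ under the diagonal torus $D$ are freely generated by the three functions $z_i=q_{ik}q_{il}/(q_{ii}q_{kl})$, where $\{i,k,l\}=\{1,2,3\}$. The function field of $Z/G$ is therefore
$$\CC(D)(z_1,z_2,z_3,d)^{\mathfrak S_3\times\ZZ/2}.$$
The group acts faithfully on the surface $D$ and linearly on the four variables, so this field is rational. To pass to $\RR_{3,\langle4\rangle}$ we divide by $j$, which only replaces $d$ by $d^2$.

\subsection{$\ell=5$ and $\ell=6$}
From now on $s\neq0$. For $w_1,w_2,x,y\in\CC^*$, let $\Lambda$ be given by
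$$e=(w_1,-\kappa y),\quad f=(-1,\kappa'y/w_2),\quad\bar e=(\kappa'x,-w_2),\quad\bar f=(-\kappa x/w_1,1).$$
It is spanned by $(1,0,0;w_1,0,0)$, $(0,0,1;0,0,w_2)$, $(a^*;0)$ and $(0;b^*)$, where
$$a^*=(\kappa y/w_1,\,1,\,\kappa'x/w_2),\qquad b^*=(\kappa'y/w_2,\,1,\,\kappa x/w_1).$$
This family of $3$-spaces is stable under $G$ and $j$.

If $w_1/w_2\neq\kappa/\kappa'$, then $e\wedge f$ and $\bar e\wedge\bar f$ are non zero. The binary quadric $e\bar f-f\bar e$ is non zero too, its first coefficient being $(\kappa'-\kappa)x=-dsx$. It follows that $\Lambda\cap\Sigma$ is finite, so the general plane in $\Lambda$ is admissible.

For $\ell=5$ we impose $\kappa\kappa'xy=w_1w_2$. This says that $a^*$ and $b^*$ lie on the conic $a_0a_2=a_1^2$, and is a $G$-stable condition. Then \eqref{sigma} gives $\alpha\beta x\,m_0\sigma=w_1m_1\bar\sigma$. By lemma \ref{basic}, 4), $\eta^5$ is trivial on every admissible plane section of $\Lambda\cap X$.

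For $\ell=6$, put $u=a_0b_2$, $v=a_1b_1$, $w=a_2b_0$. The products of the $r_i$ and the $r'_k$ are
\begin{align*}
r_0r_0'&=\kappa'a_1b_0-\kappa a_0b_1,\qquad r_1r_1'=\kappa'a_2b_1-\kappa a_1b_2,\\
r_0r_1'&=\alpha\beta\big((\alpha+1)u-(\beta+1)w\big)-d(\alpha+1)(\beta+1)v,\\
r_1r_0'&=-(\alpha+1)(\beta+1)(\alpha u-\beta w)+d\alpha\beta v .
\end{align*}
Up to a scalar, the only bilinear form in $(a,b)$ which vanishes on $\Lambda$ is
\begin{multline*}
e(a^-)\bar f(b^+)-\bar e(a^+)f(b^-)\\
=x\,r_0r_0'+y\,r_1r_1'+w_1u-w_2w+xy\Big(\frac{\kappa^2}{w_1}-\frac{\kappa'^2}{w_2}\Big)v .
\end{multline*}
The coefficients of $u,w$ in $r_0r_1'$ and $r_1r_0'$ have determinant $-d\kappa\kappa'\neq0$. So, for general $(\alpha,\beta,w_1,w_2)$, there is exactly one value of $xy$ for which this form lies in the span of the $r_ir'_k$, and this value is non zero. We impose it. The span is preserved by $G$ and $j$, hence so is our condition. By lemma \ref{basic}, 4), $\eta^6$ is trivial on every admissible plane section.

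In both cases, let $Z$ consist of the admissible planes in these $3$-spaces. A plane determines its $\Lambda$, so $Z$ has the free parameters $\alpha,\beta,w_1,w_2,x$ and $\Pi\subset\Lambda$. It is irreducible of dimension $8$, and corollary \ref{crit} applies.

The plane $\Pi$ meets the line through $(a^*;0)$ and $(0;b^*)$ in a point $(a^*;w_0b^*)$. The torus $T$ acts simply transitively on the pairs $(w_0,x)$, so we normalize $w_0=x=1$. Then $Z/T$ is birationally a $\PP^2$-bundle over the space with coordinates $(s,d,w_1,w_2)$. On this base the swap and the reversal act by
$$(s,-d,w_1^{-1},w_2^{-1})\qquad\text{and}\qquad(-s,d,w_2,w_1).$$
The quotient of the base is rational, by the no-name lemma over $\CC(w_1,w_2)$. The generic fibre of $Z/G$ over it is a Severi--Brauer surface. It contains a line, formed by the planes through both $(a^*;0)$ and $(0;b^*)$, so it is $\PP^2$. Hence $Z/G$ is rational.

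The involution $j$ only changes the sign of $(s,d)$. The same argument, with the variables $s^2$ and $s/d$, shows that $\RR_{3,\langle6\rangle}$ is rational.

\subsection{$\ell=7$}
From \eqref{defA}, \eqref{r} and \eqref{sigma} we obtain
\begin{align*}
\sigma r'&=(\alpha+1)(\beta+1)g\,p-s\big[(\beta+1)e(p)a^++(\alpha+1)f(p)b^+\big],\\
\bar\sigma r'&=\alpha\beta\bar g\,p-s\big[\alpha\bar e(p)a^-+\beta\bar f(p)b^-\big].
\end{align*}
Let $t,\bar t$ be independent linear forms on $\CC^2$, and set $R(p)=t(\sigma r')+\bar t(\bar\sigma r')$. We read $R(p)$, through the right hand sides above, as a linear form on $\PP^5$ depending linearly on $p$. For $\lambda,\bar\lambda\in\CC$, we impose the identity of linear forms
\begin{equation}\label{seven}
R(1,1)+\lambda\mathcal E+\bar\lambda\bar{\mathcal E}=0 .
\end{equation}
Then $R(p)=(p_0-p_1)h$ on $\Lambda$, where $h=R(1,0)$. If the plane $\Pi=\Lambda\cap\{h=0\}$ is admissible, then $\eta^7$ is trivial on $C$, by lemma \ref{basic}, 4).

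The point is that \eqref{seven} is \emph{linear} in $e,f,\bar e,\bar f$. It consists of three homogeneous equations on $(e,\bar e)\in\CC^4$ and three on $(f,\bar f)\in\CC^4$. We claim that, for general $\alpha,\beta,t,\lambda,\bar t,\bar\lambda$, both systems have rank $3$ and $\Pi$ is admissible.

These conditions are open, so one example suffices. Take $(\alpha,\beta)=(1,2)$, $t=(0,1)$, $\bar t=(1,0)$ and $\lambda=\bar\lambda=0$. Both ranks are $3$, and the solutions are $e=(1,-2)$, $\bar e=(6,-3)$ and $f=(1,-4)$, $\bar f=(4,-3)$. The plane is
\begin{gather*}
a_0-2a_1+b_0-4b_1=0,\qquad6a_1-3a_2+4b_1-3b_2=0,\\
6a_0+3a_1+6a_2+12b_0+3b_1+4b_2=0 .
\end{gather*}
The two $3\times3$ blocks have determinants $81$ and $169$, so $\Pi$ misses $\{a=0\}$ and $\{b=0\}$. Substituting $(1,z,z^2)$ in the two blocks gives a $3\times2$ matrix. It has rank $2$ at $z=\infty$, and two of its minors are $-2z(3z^2-8z+1)$ and $16z^3+4z^2+6$. The roots of the first are real and non negative, so these have no common root. Hence $\Pi$ misses the scroll, and the claim follows.

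The solution is unique up to a common scalar and a scaling of $b$. Multiplying $(t,\lambda)$ by a scalar and $\mathcal E$ by its inverse does not change $\Pi$, and similarly for $(\bar t,\bar\lambda)$. So we get a rational map
$$\mathbb A^2\times\PP^2\times\PP^2\dashrightarrow\mathcal P/T,\qquad(\alpha,\beta,[t:\lambda],[\bar t:\bar\lambda])\mapsto(\alpha,\beta,\Pi).$$

This map is generically injective. Indeed, a plane in one of these $T$-orbits determines $\mathcal E,\bar{\mathcal E}$ up to scalars. By lemma \ref{basic}, 4), it then determines $(t,\bar t)$ up to a common scalar. Hence it determines the point of $\PP^1$ at which $R(p)|_\Lambda$ vanishes. Exactly one rotation takes this point to $(1:1)$, and then \eqref{seven} gives $\lambda$ and $\bar\lambda$.

The formulae show that the swap acts trivially on $\PP^2\times\PP^2$, and that the reversal exchanges $(t_0:t_1:\lambda)$ with $(\bar t_1:\bar t_0:\bar\lambda)$. By corollary \ref{crit}, $\RR_{3,7}$ is birational to $(\mathbb A^2\times\PP^2\times\PP^2)/(\ZZ/2)^2$. The action is linear on the chart $\lambda=\bar\lambda=1$ and faithful on $\CC(s,d)$, with invariants $\CC(s^2,d^2)$. Hence $\RR_{3,7}$ is rational.

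\subsection{$\ell=8$}
Multiplying \eqref{sigma} by $\sigma$ and $\bar\sigma$, and using the formulae for $A\sigma,B\sigma,A\bar\sigma,B\bar\sigma$, we find four quadrics on $\Lambda$:
\begin{equation}\label{web}
\begin{aligned}
\sigma\sigma'&=s^2(e\wedge f)J_2-g\big(\kappa'e(a^+)+\kappa f(b^+)\big),\\
\bar\sigma\bar\sigma'&=s^2(\bar e\wedge\bar f)J_0-\bar g\big(\kappa\bar e(a^-)+\kappa'\bar f(b^-)\big),\\
\sigma\bar\sigma'&=(\alpha+1)(\beta+1)g\bar g+s\big[(\beta+1)e(p)\bar f(m)-(\alpha+1)f(p)\bar e(m)\big],\\
\bar\sigma\sigma'&=\alpha\beta g\bar g+s\big[\beta\bar f(p)e(m)-\alpha\bar e(p)f(m)\big].
\end{aligned}
\end{equation}
We look for a combination of them of the form $(g-\bar g)h$, and we shall take $\Pi=\Lambda\cap\{h=0\}$. The advantage is that the other plane, $\Pi'=\Lambda\cap\{g=\bar g\}$, cuts a curve of genus $1$ on $X$.

\smallskip
\emph{Step 1: the curve of genus $1$.} Regard $p,m$ as independent coordinates on $\PP^1\times\PP^1$, so that $\delta,U,V$ are bilinear forms. Let a superscript $t$ denote the exchange of $p$ and $m$. Put
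$$E=m_1e(p)+m_0\bar e(p),\qquad\Phi=m_1f(p)+m_0\bar f(p).$$
Let $\mathcal T$ be the $9$-dimensional space of the tuples $(\alpha,\beta,[e:f:\bar e:\bar f])$ which satisfy the following open conditions.
\begin{itemize}
\item $\Lambda$ is a $3$-space, on which $g$ and $\bar g$ are independent.
\item $E$ and $\Phi$ are not symmetric. We scale them so that $E-E^t=\Phi-\Phi^t=2\delta$, and we require the conic $N=E-\Phi$ to be smooth.
\item $Q=\{E=\Phi=0\}=\{q_1,q_2\}$ and $Q^t=\{q_1^t,q_2^t\}$ are four distinct points, none with a zero coordinate.
\item The following curve $\Gamma$, of bidegree $(2,2)$, is smooth:
\end{itemize}
\begin{equation}\label{Gamma}
(\Phi E^tU-\Phi^tEV)/\delta=d\,\Phi E^t+2NV=0 .
\end{equation}

Let $q=e\bar f-f\bar e$. At a general point of $\Gamma$ put
$$(A,B)=\lambda q(m)(\Phi,-E),\qquad(A',B')=-\lambda q(p)(\Phi^t,-E^t),$$
with $\lambda$ chosen so that $AB'-A'B=\delta$, and define $a,b$ by \eqref{ab}. Equation \eqref{Gamma} says that $AB'U=A'BV$, and this gives $M=(p_im_j)$. Moreover $\Phi e(p)-Ef(p)=m_0q(p)$ and $\Phi\bar e(p)-E\bar f(p)=-m_1q(p)$. These identities and their transposes give $\mathcal E=\bar{\mathcal E}=g-\bar g=0$. So $\Gamma$ is birational to a curve in $\Pi'\cap X$. Having genus $1$, this curve lies on no conic.

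Let $H,H'$ be the classes of degree $2$ on $\Gamma$ given by $p$ and $m$, so that $H+H'\equiv Q+Q^t$. Substitute $(\Phi^t,-E^t)$ for $(A',B')$ in \eqref{sigma}. By \eqref{Gamma} the first two right hand sides become divisible by $m_0$, resp.\ $m_1$, on $\Gamma$, and they vanish on $Q^t$. So $\sigma,\bar\sigma$ become sections of $2H-Q^t$. Likewise $\sigma',\bar\sigma'$ become sections of $2H'-Q$. Both classes have degree $2$. Consider the condition
\begin{equation}\label{eight}
2H-Q^t\equiv2H'-Q .
\end{equation}
If \eqref{eight} holds, the quadrics \eqref{web} have rank at most $3$ on $\Pi'$. Conversely, if their rank is exactly $3$, then both pairs of sections are bases, and the pencil trick gives \eqref{eight}. Let $\mathcal D\subset\mathcal T$ be the locus \eqref{eight}.

\smallskip
\emph{Step 2: $\mathcal D/G$ is rational of dimension $6$, if non empty.} The form $V$ has antisymmetric part $\frac{1-d}2\delta$ and symmetric part $\frac s2(\mu+\nu)$. The latter fixes the coordinates on $\PP^1$ up to rotations and reversal. So $\mathcal T/G$ is an open set in the space of triples $(E,\Phi,V)$, normalized as above, modulo $PGL_2$ and the swap. To a triple we attach the datum
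$$\big(\Gamma,\ H,\ \{(q_1,q_1^t),(q_2,q_2^t)\}\big).$$

We recover the triples from the datum as follows. Embed $\Gamma$ by $H$ and $H'=Q+Q^t-H$, and let $N$ be the conic through the four points. The involution of $N$ which exchanges $q_i$ with $q_i^t$ extends uniquely to an involution of the quadric exchanging the rulings. This is the transposition, and its fixed curve is $\{\delta=0\}$.

Now $\{E,\Phi\}$ is any pair of distinct points of the affine line of normalized forms vanishing on $Q$. The equation of $\Gamma$ can be written uniquely as $\Phi E^t+2(E-\Phi)V'=0$. Finally $V=dV'$, where $d$ is determined by the antisymmetric part of $V'$. All the requirements of this construction are open. So $\mathcal T/G$ is open in a bundle over the space of data, whose fibre is the symmetric square of an affine line.

Put $k=H-Q$ and $D=Q-Q^t$ in $J=Pic^0(\Gamma)$. Then \eqref{eight} reads $4k+3D=0$. Equivalently, $k=-3\pi$ and $D=4\pi$ for a unique $\pi\in J$. Such data correspond to tuples $(J,\pi,x,y)$, where $x=q_1-q_2$ and $y=q_1-q_1^t-2\pi$, modulo the exchange of the indices $(x,y)\mapsto(-x,-y)$. They form an irreducible family, whose general member has no automorphisms.

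Write $J$ as $Y^2=c(\xi)$, with $c$ a monic cubic, $\xi(x)=0$ and $\xi(y)=1$. The function field of the family is freely generated by $\xi(\pi)$, $c(0)$, $c'(0)$ and $Y(y)/Y(x)$. Over this field the affine line is trivial, and its symmetric square is $\mathbb A^2$. This completes Step 2.

\smallskip
\emph{Step 3: an example.} Take $(\alpha,\beta)=(-2,4)$ and
$$e=(1,0),\quad f=(-1,1),\quad\bar e=(1,-1),\quad\bar f=(0,1).$$
For $p=(1,\xi)$ and $m=(1,\zeta)$ we find $N=1+\xi\zeta$ and $Q=\{\xi^2-\xi+1=0,\ \zeta=\xi-1\}$. The curve $\Gamma$ is
$$(2\xi+3)\zeta^2+(\xi^2-3\xi+2)\zeta+3\xi^2+\xi=0 .$$
Its discriminant $\xi^4-30\xi^3-31\xi^2-24\xi+4$ is separable modulo $5$. So we have a point of $\mathcal T$.

On $\Lambda$ use the coordinates $g=a_2-b_1$, $\bar g=b_0-a_1$ and $u,x$, where $a_1=u+x$, $b_1=u-x$. With $P=u^2+3x^2$ and $y=g-\bar g$, the quadrics are
\begin{align*}
\sigma\sigma'&=-9P-18ug-2g^2,\qquad\bar\sigma\bar\sigma'=-9P-18u\bar g-2\bar g^2,\\
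\sigma\bar\sigma'&=-27P+57u(g+\bar g)+85g\bar g+117xy,\\
\bar\sigma\sigma'&=18P-66u(g+\bar g)-80g\bar g-90xy .
\end{align*}
They have rank $3$ on $\Pi'=\{y=0\}$, so our point lies in $\mathcal D$. We have $\sigma\sigma'-\bar\sigma\bar\sigma'=-2yh$, with $h=9u+g+\bar g$.

The set $\Lambda\cap\Sigma$ consists of the two points $g=\bar g=P=0$ and of
$$(1,0,0;1,0,0),\quad(0,0,1;0,0,1),\quad(0,1,1;0,0,0),\quad(0,0,0;1,1,0).$$
The form $h$ vanishes at none of them, so $\Pi$ is admissible.

At a common zero of the four quadrics on $\Pi$ we would have
$$9P=2g\bar g,\qquad79g\bar g+117xy=513u^2,\qquad76g\bar g+90xy=594u^2 .$$
Since $4g\bar g=81u^2-y^2$ on $\Pi$, this gives $11x^2=7u^2$, $11y^2=315u^2$ and $11xy=-49u^2$. As $7\cdot315\neq49^2$, there is no such point. Hence $\sigma,\bar\sigma$ generate $L_4$ on $C$, and $\sigma',\bar\sigma'$ generate $L_{-4}$.

\smallskip
\emph{Step 4: conclusion.} The properties just checked are open. So at a general point of $\mathcal D$ there is a combination $(g-\bar g)h$ of the quadrics \eqref{web}, unique up to a scalar. The plane $\Pi$ is admissible, and $\eta^8$ is trivial on $C$ by lemma \ref{basic}, 4).

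By the same lemma, $(\alpha,\beta,\Pi)$ determines the combination. Hence it determines $\Pi'$, and the point of $\mathcal D$. By corollary \ref{crit}, $\RR_{3,8}$ is birational to $\mathcal D/G$. This finishes the proof of theorem \ref{A}. \qed

\section{The non rational cases}

The notation of the previous sections is no longer in force. If $\ell'$ divides $\ell$, then $\RR_{3,\ell}$ is a finite cover of $\RR_{3,\ell'}$. So it is enough to prove part 1) of theorem \ref{B} for primes, and part 2) for
\begin{equation}\label{list}
\ell=14,15,16,18,20,21,24,25,27,35,49 .
\end{equation}
Indeed, every $\ell\geq13$ with no prime factor $\geq11$ is a multiple of one of these numbers.

\subsection{Two determinants}
Put $\ee(x)=\exp(2\pi ix)$, and let $\Theta(z)=\Theta(\tau,z)$ be the vector of the eight second order theta functions
$$\Theta_\epsilon(\tau,z)=\sum_{n\in\ZZ^3+\epsilon/2}\ee(n^t\tau n+2n^tz),\qquad\epsilon\in\{0,1\}^3 .$$
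For integers $k=(k_0;k_1,\dots,k_4)$ and $c$, consider the $8\times8$ determinants
\begin{align*}
\Psi_k&=\det\big(\Theta(k_0z),\,(\partial_i\Theta)(k_0z),\,\Theta(k_1z),\dots,\Theta(k_4z)\big),\\
D_c&=\det\big(\Theta(0),\,(\partial_i\partial_j\Theta)(0),\,\Theta(cz)\big).
\end{align*}
By the theta transformation formula, they are Jacobi forms for $Sp_6(\ZZ)$. Their weights are $5$ and $8$, and their indices are $N_k=4k_0^2+k_1^2+\dots+k_4^2$ and $c^2$. There is no character, since $Sp_6(\ZZ)$ is perfect.

A Jacobi form $\phi$ of index $N$ is evaluated at a torsion point $\eta=\tau x+y$ by the rule
$$\phi_{x,y}=\ee\big(N(x^t\tau x+x^ty)\big)\,\phi(\tau,\tau x+y).$$
The group $Sp_6(\ZZ)$ permutes these functions, and
\begin{equation}\label{char}
\phi_{x+x',y+y'}=\ee\big(N(x^ty'-x'^ty)\big)\,\phi_{x,y}\qquad(x',y'\in\ZZ^3).
\end{equation}
So $\phi_{x,y}^\ell$ is a section on $\RR_{3,\ell}$ of a power of the Hodge bundle $\lambda$. If $\ell\mid N$, so is $\phi_{x,y}$ itself. From now on $\Psi_k$ and $D_c$ denote these evaluations.

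\begin{lem}\label{nonzero}
Let $k_0$ be prime to $\ell$, and let $k_0,\dots,k_4$ be non zero and distinct up to sign modulo $\ell$. Then $\Psi_k\neq0$. If $\ell\nmid c$, then $D_c\neq0$.
\end{lem}

\begin{proof}
We may assume $1=k_0<k_1<\dots<k_4\leq\ell/2$. We evaluate $\Psi_k$ on a product of three elliptic curves, with $\eta=(\eta_1,\eta_2,\eta_3)$ and each $\eta_i$ of order $\ell$. Up to a common factor, the second order theta functions are the polynomials of degree $\leq1$ in each $x_i=\wp(z_i)-\wp(\eta_i)$. Those which are singular at $\eta$ are $x_1x_2x_3(c_0+\sum c_i/x_i)$.

So it suffices to show that the vectors with entries $u_j=1/(\wp(k_j\eta)-\wp(\eta))$, $1\leq j\leq4$, span $\CC^4/\langle(1,1,1,1)\rangle$ as the elliptic curve and its point $\eta$ vary. On the Tate curve with $\eta=q^{1/\ell}$, the differences $u_j-u_4$ have the distinct orders $(k_j-2)/\ell$, for $j=1,2,3$. Hence they are linearly independent, as required.

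For a non hyperelliptic curve of genus $3$, the second order theta functions vanishing to order $4$ at the origin form a line. It is spanned by Frobenius' theta function, whose divisor is $C-C$ (see \cite{GG,dJ}). So $D_c$ vanishes exactly when $c\eta\in C-C$. A torsion class $P-Q\neq0$ gives a map to $\PP^1$ with at most $8$ branch points. As in \cite{BC}, this only happens on a family of dimension $\leq5$.
\end{proof}

Let $\|x\|$ be the distance from $x$ to $\ZZ$. Put $\xi=\|k_0x\|$, and let $y_1\leq\dots\leq y_6$ be the numbers $\xi,\xi,\|k_1x\|,\dots,\|k_4x\|$ in increasing order. Define
$$\psi_k(x)=\xi^2+(\tfrac12-\xi)^2+\sum_{i\leq3}y_i^2+\sum_{i\geq4}(\tfrac12-y_i)^2 .$$
Note that $\psi_k(0)=1$. For a node $e$ of a stable curve, let $q_e$ be its smoothing parameter. Let $x_e\in\frac1\ell\ZZ/\ZZ$ be the value of $\eta$ on its vanishing cycle.

\begin{lem}\label{orders}
1) If $e$ is non separating, the orders of $\Psi_k$ and $D_c$ in $q_e$ are at least $\psi_k(x_e)$ and $1-\|cx_e\|(1-\|cx_e\|)$.

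2) If $e$ is separating, the order of $D_c$ is at least $2$. If moreover $\eta$ is trivial on the side of genus $1$, the order of $\Psi_k$ is at least $4$.
\end{lem}

\begin{proof}
1) We may take $q=\ee(\tau_{11})$ as parameter. Distribute the normalizing exponential among the rows. In a row evaluated at $k_j\eta$, with $y=\|k_jx_e\|$, the entries have order $\geq y^2$ in the four columns with $\epsilon_1=0$, and $\geq(\frac12-y)^2$ in the other four. Take the Laplace expansion along these two groups of columns.

A term of $\Psi_k$ in which each group receives a row at $k_0\eta$ has order $\geq\psi_k(x_e)$. Suppose instead that one group receives all four such rows. Subtracting a multiple of the row $\Theta$ from the row $\partial_1\Theta$ raises the order of the latter to $(1-\xi)^2$, resp.\ $(\frac12+\xi)^2$. This is at least $\frac14$ more than its bound in the opposite group. Moving any other row between the groups changes its bound by $|y-\frac14|\leq\frac14$. So these terms also have order $\geq\psi_k(x_e)$.

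In $D_c$, the seven rows at the origin have order $\geq\frac14$ in the second group. With $\zeta=\|cx_e\|$, each term has order at least $\frac34+(\frac12-\zeta)^2$ or $1+\zeta^2$.

2) At $q_e=0$ the matrix $\tau$ is block diagonal, and the theta functions are even on each factor. So two rows of mixed derivatives in $D_c$ vanish. If $\eta$ is trivial on the elliptic factor, the matrix of $\Psi_k$ has rank $\leq4$.
\end{proof}

Near an arbitrary stable curve, $\eta$ becomes single valued after taking $\ell$-th roots of the $q_e$. By Hartogs' theorem, our forms are then divisible by the product of the powers of the $q_e$ given by the lemma.

\subsection{A criterion for regularity}
On the stack $\overline{\mathcal M}_3$, the bundle $\Omega(\log\delta)$ has fibres $H^0(\omega^2)$ and determinant $13\lambda-\delta$ \cite{HM}. So a section $f$ of $\lambda^{13n}$ on $\RR_{3,\ell}$ is a rational $n$-canonical form.

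Let $E$ be a prime divisor on a smooth projective model of $\RR_{3,\ell}$, with local equation $t$ at a general point. After a base change $t=u^m$ with $m$ minimal, the family of curves has a stable central fibre $C_0$. The map $u\mapsto\ee(1/m)u$ induces an automorphism $\gamma$ of $C_0$, of order $m$. Put
$$v=\tfrac1m\operatorname{ord}_u,\qquad l_e=v(q_e)\in\tfrac1m\ZZ_{>0},\qquad l=\sum l_e .$$
Let $\fa\geq0$ be the value of $v$ on the determinant of the pull back map $\Omega(\log\delta)\to\Omega(\log u)$. If $C_0$ is smooth, then $\fa>0$. By construction,
\begin{equation}\label{ord}
\operatorname{ord}_E(f)=v(f)+n(\fa-l-1).
\end{equation}

\begin{proof}[Proof of theorem \ref{B}, 2), for the orders \eqref{list}]
In the table below, $\ell$ divides $N_k+c^2$, and the hypotheses of lemma \ref{nonzero} hold. The last column lists the values of $\ell\big(\psi_k(x)-\|cx\|(1-\|cx\|)\big)$ at $x=i/\ell$, for $1\leq i\leq\ell/2$.

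\begin{center}\footnotesize
\begin{tabular}{|c|l|c|l|}
\hline $\ell$&$k$&$c$&\\ \hline\hline
14&3;1,2,4,5&4&2,2,2,2,1,2,7\\
15&1;2,3,4,6&6&2,2,3,1,5,3,2\\
16&1;3,5,7,8&5&1,2,3,4,1,2,3,8\\
18&1;2,4,5,7&8&2,4,3,2,2,6,4,2,9\\
20&1;3,4,7,9&1&6,4,2,4,5,2,2,4,1,10\\
21&1;2,3,4,6&6&6,1,3,4,1,3,7,3,3,3\\
24&1;4,5,7,11&1&8,4,3,8,4,6,2,8,3,2,2,12\\
25&4;1,2,3,6&6&7,1,5,7,5,2,2,6,5,5,2,6\\
27&1;2,4,5,7&8&8,1,6,4,2,3,7,2,9,10,2,3,7\\
35&1;2,3,4,6&6&18,7,2,3,5,8,7,2,2,5,7,9,5,7,5,5,6\\
49&3;1,2,4,5&4&32,19,10,5,4,7,7,10,7,6,9,16,12,7,6,9,6,2,2,4,7,7,11,19\\ \hline
\end{tabular}
\end{center}

So $f=\Psi_kD_c$ is a non zero section of $\lambda^{13}$. All the listed values are positive. By lemma \ref{orders}, $v(f)>l$ whenever $C_0$ is singular. Thus \eqref{ord} gives $\operatorname{ord}_E(f)>-1$ for every $E$. Since this order is an integer, $f$ is a regular canonical form.
\end{proof}

\subsection{Prime orders $\ell\geq11$}
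We choose a family of forms $\Psi_k$, with $k_0,\dots,k_4$ distinct in $\{1,\dots,\frac{\ell-1}2\}$, which is stable under $(\ZZ/\ell)^*$. Let $\Psi$ be their geometric mean. The mean $\bar\psi$ of the $\psi_k(x)$ is the same for all $x\neq0$ in $\frac1\ell\ZZ/\ZZ$.

For $\ell=11$ we take the five possible forms. Here $N_k\equiv3k_0^2$, and the values of $121\psi_k(x)$ are $36,34,38,37,42$. So $\bar\psi=17/55$.

For $\ell=13$ we take the six forms which omit the class $\pm2k_0$. Here $N_k\equiv-k_0^2$, and the values of $169\psi_k(x)$ are $51,48,56,49,53,68$. So $\bar\psi=25/78$.

For $\ell\geq17$ we take all the forms. Let $z_1<\dots<z_5$ be the numbers $\|k_jx\|$, and put $\varphi(z)=2z^2-z$. Then
$$\psi_k(x)=1+\tfrac32\varphi(\xi)+\tfrac12\sum\varphi(z_i)-\tfrac12\big(z_5+z_4-z_2-z_1+|\xi-z_3|\big).$$
With $\theta=(\ell+1)/(12\ell)$, the mean of $\varphi$ is $-\theta$, and the mean of $z_i$ is $i\theta$. Hence $\bar\psi=1-\frac{38}5\theta\geq28/85$.

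Put $w=(5\bar\psi-1)/4$. Then $w=3/22$ for $\ell=11$, $w=47/312$ for $\ell=13$, and $w\geq11/68$ for $\ell\geq17$. In all cases $w\geq3/22$.

Write $l=l_u+l_t+l_1$. The three terms are the sums of the $l_e$ over the non separating nodes with $x_e=0$, those with $x_e\neq0$, and the separating nodes. Let $l_1'$ be the part of $l_1$ coming from nodes with $\eta$ trivial on the side of genus $1$. By lemma \ref{orders},
$$v(\Psi)=l_u+\bar\psi l_t+v',\qquad v'\geq4l_1' .$$

The determinant of $Sym^2H^0(\omega)\to H^0(\omega^2)$ is a non zero section of $9\lambda-\delta$. The map has corank $\geq2$ on curves with a separating node. So we get a section $\chi$ of $\lambda^9$ with
$$v(\chi)=l+2l_1+h,\qquad h\geq0 .$$
For rational $\rho$ near $5/4$, the form $\Psi^\rho\chi^{2-\rho}$ has weight $13-(4\rho-5)$. We set
\begin{align*}
T_\rho&=v(\Psi^\rho\chi^{2-\rho})+\fa-l\\
&=\fa+l_u+\rho v'+(2-\rho)h+(5-3\rho)l_1+(1-\rho+\rho\bar\psi)l_t .
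\end{align*}
In particular,
\begin{equation}\label{T}
T:=T_{5/4}\geq\fa+l_u+\tfrac34h+\tfrac54l_1+5l_1'+wl_t .
\end{equation}

\begin{prop}\label{main}
For every $E$, either $\fa+l_u\geq1$, or $T\geq177/176$.
\end{prop}

This implies theorem \ref{B}, 1). Indeed, the coefficients in $T_\rho$ are continuous in $\rho$ and positive at $5/4$, and those of $\fa$ and $l_u$ are constant. So there is a rational $\rho>5/4$ with $T_\rho\geq1$ for all $E$.

Let $n$ be large and divisible. By \eqref{ord}, the product of $(\Psi^\rho\chi^{2-\rho})^n$ with any Siegel modular form of weight $(4\rho-5)n$ is a regular $n$-canonical form. The ratios of these forms generate the function field of $\mathcal A_3$, which has transcendence degree $6$. Hence $\RR_{3,\ell}$ is of general type.

\begin{proof}[Proof of proposition \ref{main}]
\emph{Case $m=1$.} All of $\fa$ and the $l_e$ are integers. By \eqref{T} we may assume $\fa=l_u=l_1=0$. Then $C_0$ is singular, and all the $x_e$ are non zero.

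The monodromy is $\tau\mapsto\tau+Q$, where $Q$ is a positive definite block of size $b\leq3$. Its determinant is the number of spanning trees of the dual graph, with each edge $e$ subdivided into $l_e$ edges. So $\det Q\leq\binom lb$. For $l=6$ we have $\det Q\leq16$: if $b=3$ there are four vertices, and the matrix tree theorem gives $\det Q\leq\frac14(12/3)^3$.

The corresponding part $x\in\frac1\ell\ZZ^b$ of $\eta$ is not integral. Since the monodromy fixes $\eta$, we have $Qx\in\ZZ^b$, so $\ell$ divides $\det Q$. Hence $l\geq6$, and $l\geq7$ if $\ell\geq17$. The bound $T\geq wl$ now suffices, except for
$$(\ell,l)=(11,6),\quad(11,7),\quad(13,6).$$

In these cases $\ell^2\nmid\det Q$, so the integer $\ell\,x^tQx$ is prime to $\ell$. By \eqref{char}, $v(\Psi_k)\equiv N_k\,x^tQx$ modulo $\ZZ$. Thus the integers $\ell v(\Psi_k)$ run modulo $\ell$ either over all the quadratic residues, or over all the non residues.

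We have $\psi_k\geq34/121$, resp.\ $\psi_k\geq48/169$. So these integers are at least $19$, $22$, $23$ in the three cases. Adding the smallest possible representatives, their sum is at least $121$, $132$, $169$. Hence $v(\Psi)\geq\frac{11}5,\frac{12}5,\frac{13}6$, and $T\geq\frac54v(\Psi)-\frac l4\geq\frac{29}{24}$.

\smallskip
\emph{Case $m>1$.} The \emph{age} of an operator with eigenvalues $\ee(r_i)$, $0\leq r_i<1$, is $\sum r_i$. The forms $du/u$ and the differentials of coordinates along $E$ are invariant under $u\mapsto\ee(1/m)u$. So a logarithmic form which is an eigenvector of $\gamma$, with eigenvalue $\ee(r)$, pulls back to a multiple of $u^{mr}$. Taking determinants,
\begin{equation}\label{age}
\fa\geq\operatorname{age}H^0(C_0,\omega^2),\qquad\fa+h+2l_1\geq\mathfrak b:=\operatorname{age}Sym^2H^0(C_0,\omega).
\end{equation}
By \eqref{T} we get $T\geq\frac58\mathfrak b+\frac38\fa$.

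The automorphism $\gamma$ acts faithfully on $H^0(C_0,\omega)$ \cite[Theorem 1.13]{DM}. Its eigenvalues there, with their conjugates, are those of the monodromy on the first homology. The monodromy fixes a non zero vector modulo $\ell$. A cyclotomic polynomial of degree $\leq6$, other than $X-1$, takes a value between $1$ and $7$ at $X=1$. So $1$ is an eigenvalue.

Write the eigenvalues as $1,\ee(x),\ee(y)$, with $0\leq x\leq y<1$. Either $\ee(x),\ee(y)$ have orders in $\{1,2,3,4,6\}$, or they have the same order $5,8,10$ or $12$ and are neither equal nor conjugate. We have
$$\mathfrak b=4(x+y)-\lfloor2x\rfloor-\lfloor2y\rfloor-\lfloor x+y\rfloor .$$
If $\mathfrak b\geq5/3$, then $T\geq25/24$. The remaining pairs $(x,y)$ fall into three groups.

\smallskip
a) $(x,y)=(0,\frac13)$, $(\frac16,\frac16)$ or $(\frac1{10},\frac3{10})$. Here $\mathfrak b\geq4/3$. Products of eigenvectors in $H^0(\omega)$ show that $\fa\geq2/3$. So $T\geq13/12$.

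\smallskip
b) $(x,y)=(0,\frac16)$, so $m=6$. Then $\gamma$ acts trivially on the homology of the dual graph, and preserves every component of positive geometric genus. On the normalization $F$ of one of these it has the eigenvalue $\ee(1/6)$, any other eigenvalue being $1$. By Hurwitz' formula $F$ is elliptic, and $\gamma$ has exactly one fixed point on it.

A simple cycle through the vertex $F$ would be fixed with its orientation, and would give two fixed points. So all the nodes on $F$ are separating. The subcurves attached at them have positive genus, so they are not permuted by $\gamma$. Hence $F$ is an elliptic tail. The monodromy has no fixed vector modulo $\ell$ on its homology, so $\eta$ is trivial there. Thus $l_1'\geq1/6$, and $T\geq25/24$.

\smallskip
c) $(x,y)=(0,\frac12)$, $(\frac12,\frac12)$ or $(0,\frac14)$. Here $m\in\{2,4\}$ and $\mathfrak b=1$. Let $\iota=\gamma^{m/2}$, and let $\nu$ be the dimension of its $(-1)$-eigenspace on $H^0(\omega^2)$. For $m=4$ the square of an eigenvector contributes a further $\frac12$ to the age. So in both cases $\fa\geq1+(\nu-2)/m$, and we may assume $\nu\leq1$.

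Let $Z$ be a connected component of the union of the irreducible components on which $\iota$ is not the identity. It is $\iota$-stable, and meets the rest of $C_0$ in a set $S$ of $j\geq0$ fixed points. The stable pointed curve $(Z,S)$ can be smoothed together with $\iota$, because $\iota$ fixes $q_e$ at each of its fixed nodes.

Let $g,g'$ be the arithmetic genera of $Z$ and $Z/\iota$. By Riemann--Roch and Hurwitz' formula on the smoothing, the anti-invariant part of $H^0(\omega_Z^2(S))\subset H^0(C_0,\omega^2)$ has dimension $g+g'-2+j$. This number is at most $\nu$.

Stability gives $g\geq1$. If $j=0$, then $g=3$ and $g'\geq1$, contradicting $\nu\leq1$. So $j\geq1$.

If $\nu=0$, then $(g,g',j)=(1,0,1)$. So $Z$ is a tail of genus $1$ on whose differential $\iota$ acts by $-1$. As in b), $\eta$ is trivial on $Z$, whence $l_1'\geq1/m$ and $T\geq25/16$.

Finally let $\nu=1$, so that $\fa\geq1-1/m$. If $l_1>0$, then $T\geq1-\frac1m+\frac5{4m}\geq\frac{17}{16}$. If $l_1=0$, then $j\geq2$, so $l_u+l_t\geq2/m$. Moreover $\fa+h\geq1$ by \eqref{age}. Therefore
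$$T\geq\frac34+\frac14\Big(1-\frac1m\Big)+\frac{2w}m\geq1+\frac1{44m}\geq\frac{177}{176}.\qedhere$$
\end{proof}

\end{document}
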